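# Phonon scattering on rotons and fermionic quasiparticles beyond the Landau-Khalatnikov order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude for scattering a phonon of wavenumber $q$ on a gapped quasiparticle of a superfluid, such as a roton in helium 4 or an unpaired fermion in a Fermi gas, is known to leading order in $q$. We obtain the next order for any subsonic quasiparticle. It is still fixed by the equation of state and the density-dependent dispersion relation, whereas the order after it is not. We deduce the first temperature correction to the phonon damping rate and to the friction on the quasiparticle. In the weak-coupling BCS limit, we also calculate the amplitude microscopically without expanding in $q$.

***Introduction –*** A cold superfluid carries a gas of phonons $\phi$ and often a dilute gas of gapped quasiparticles $\gamma$: rotons, unpaired fermions or impurity atoms. Collisions between the two damp sound and slow down the $\gamma$-quasiparticles. At long phonon wavelength, their amplitude can be expressed through measurable quantities even in a strongly interacting fluid. These are the chemical potential $\mu(\rho)$ at density $\rho$ and the dispersion relation $\epsilon_k(\rho)$, which has a minimum $\Delta$ at $k=k_0$ with effective mass $m_*$.

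This idea goes back to Landau and Khalatnikov [1]. Castin, Sinatra and Kurkjian [2] corrected their amplitude and extended it to fermions, and Nicolis and Penco [3] treated the problem with a point-particle action (see also the review [4]). These results hold at $k=k_0$, which for thermal excitations means a relative error of order $T^{1/2}$. Castin [5] then covered all subsonic velocities, still to leading order in $q$, leaving a relative error of order $T$. For helium 3 impurities, Baym, Beck and Pethick [6] included recoil in the phase space but kept the amplitude at rest [7]. A consistent first correction to the damping rate requires the amplitude one order further in $q$, which to our knowledge has not been obtained.

Three effects could contribute at that order: recoil, gradient corrections to the local density approximation, and virtual phonon loops. We show that only recoil does, and we calculate it. The relative error falls to order $T^2$, the best possible from $\mu(\rho)$ and $\epsilon_k(\rho)$ alone. The argument uses crossing symmetry, as do the low-energy theorems for Compton scattering [8]. We work within the low-energy effective theory of a three-dimensional Galilean superfluid, in the collisionless regime. The symbols $O(q^n)$ and $O(T^n)$ allow for logarithmic factors.

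***Landau-Khalatnikov to next order –*** We assume short-range interactions and invariance under rotations, parity, time reversal and, for fermions, spin rotations. The acoustic branch $\omega_q=cq+O(q^3)$ has a nonzero cubic term. In the range of wavevectors considered, the $\gamma$-quasiparticle is stable and strictly subsonic, and $\epsilon_k(\rho)$ is smooth.

In a fluid with slowly varying density and velocity, the quasiparticle Hamiltonian is

$$
\mathcal H=\epsilon_{p/\hbar}(\rho(\mathbf r))+\mathbf p\cdot\mathbf v(\mathbf r)+\mathcal H_{\rm grad}. \tag{1}
$$

The first two terms [1,2] are fixed by the exact energy in a uniform flow. The unknown $\mathcal H_{\rm grad}$ collects all terms with space or time derivatives of $\rho$ and $\mathbf v$. We use Weyl ordering, so that $F(\mathbf p)e^{i\mathbf q\cdot\mathbf r}$ has the matrix element $F(\hbar\mathbf k+\hbar\mathbf q/2)$ between $\mathbf k$ and $\mathbf k+\mathbf q$. Hermiticity then makes the function (1) real.

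The product of parity and time reversal leaves $\mathbf p$, $\rho$ and $\mathbf v$ unchanged and reverses every derivative. A real invariant function therefore contains *only terms with an even number of derivatives*. The same holds for the gradient corrections to the fluid energy [9].

Consider the process $\mathbf k+\mathbf q\to\mathbf k'+\mathbf q'$, with $\mathbf q=q\mathbf n$ and $\mathbf q'=q'\mathbf n'$. We define

$$
\mathbf K=\frac{\mathbf k+\mathbf k'}2,\quad \mathbf Q=\mathbf q-\mathbf q',\quad V=\frac{\partial_K\epsilon_K}{\hbar c},\quad D=1-Vu,\quad D'=1-Vu', \tag{2}
$$

where $u=\mathbf n\cdot\mathbf K/K$ and $u'=\mathbf n'\cdot\mathbf K/K$, and we set $w=\mathbf n\cdot\mathbf n'$. Since $|V|<1$, both $D$ and $D'$ are positive. Energy conservation reads

$$
\hbar\omega_q-\hbar\omega_{q'}=\epsilon_{\mathbf K+\mathbf Q/2}-\epsilon_{\mathbf K-\mathbf Q/2}. \tag{3}
$$

We first treat the diagrams without loops. At fixed $\mathbf K,\mathbf n,\mathbf n'$, we allow negative $q$ and $q'$, with $\omega_{-q}=-\omega_q$. Both sides of Eq. (3) are odd under $(q,q')\to(-q,-q')$. As $D'>0$, the equation defines a smooth odd function $q'=qD/D'+O(q^3)$.

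A phonon has density amplitude $\rho_q=(\hbar\rho q/2mc)^{1/2}$ and velocity amplitude $c\,\mathbf n\rho_q/\rho$, up to factors $1+O(q^2)$, where $m$ is the mass of a fluid particle. After factoring out $\rho_q\rho_{q'}/\rho^2$, we have three contributions.

*(i) Direct scattering.* The term of Eq. (1) quadratic in the density fluctuation gives $\rho^2\partial_\rho^2\epsilon_K+O(q^2)$.

*(ii) Absorption and emission in either order.* The one-phonon vertex is

$$
a(\mathbf K,\mathbf n)=\rho\,\partial_\rho\epsilon_K+\hbar c\,\mathbf K\cdot\mathbf n, \tag{4}
$$

plus gradient terms that are $O(q^2)$ and even in the wavenumber of that phonon. Using Eq. (3) in the second denominator, the two time orderings give

$$
\frac{a(\mathbf K+\frac{\mathbf q'}2,\mathbf n)\,a(\mathbf K+\frac{\mathbf q}2,\mathbf n')}{\epsilon_{\mathbf k}+\hbar\omega_q-\epsilon_{\mathbf k+\mathbf q}}
+\frac{a(\mathbf K-\frac{\mathbf q'}2,\mathbf n)\,a(\mathbf K-\frac{\mathbf q}2,\mathbf n')}{\epsilon_{\mathbf k'}-\hbar\omega_q-\epsilon_{\mathbf k'-\mathbf q}}. \tag{5}
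$$

Each term diverges as $1/q$, so the unknown gradient terms affect each one at order $q$, the very order we seek. However, reversing $q$ and $q'$ exchanges $\mathbf k$ with $\mathbf k'$ and turns one term into the other, gradient terms included. If the first term is $G(q)/q$, with $G$ smooth, the sum is

$$
\frac{G(q)-G(-q)}{q}=2G'(0)+O(q^2).
$$

The order $q$ is absent, and the gradient terms do not enter $G'(0)$. The first denominator in Eq. (5) is $\hbar cqD-\frac12(\mathbf q\cdot\nabla)(\mathbf q'\cdot\nabla)\epsilon_K+O(q^3)$, with $\nabla=\nabla_{\mathbf K}$. Hence

$$
2G'(0)=\kappa'\,\mathbf n'\!\cdot\!\nabla a(\mathbf K,\mathbf n)+\kappa\,\mathbf n\!\cdot\!\nabla a(\mathbf K,\mathbf n')+\kappa\kappa'(\mathbf n\!\cdot\!\nabla)(\mathbf n'\!\cdot\!\nabla)\epsilon_K, \tag{6}
$$

where $\kappa=a(\mathbf K,\mathbf n)/\hbar cD$ and $\kappa'=a(\mathbf K,\mathbf n')/\hbar cD'$.

*(iii) Exchange of a phonon.* The two sound waves drive a fluctuation of wavevector $\mathbf Q$ and frequency $\Omega=\omega_q-\omega_{q'}$. Let $\sigma$ be its relative density and $c^2\chi\mathbf Q$ its velocity. We insert the three waves in the continuity equation and in Euler's equation $\partial_t\mathbf v+\nabla_{\mathbf r}(v^2/2+\mu/m)=0$. With $\Lambda=\rho\mu''/\mu'$ and $c\,\mathbf Q\cdot(\mathbf n+\mathbf n')=\Omega(1+w)$, the crossed terms give

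$$
\Omega\sigma-c^2Q^2\chi=\Omega(1+w),\qquad \sigma=\Omega\chi-\Lambda-w. \tag{7}
$$

Thus $\chi=-\Omega(1+\Lambda+2w)/(c^2Q^2-\Omega^2)$, and the contribution to the amplitude is $\sigma\rho\,\partial_\rho\epsilon_K+\hbar c^2\chi\,\mathbf K\cdot\mathbf Q$. It is evaluated with

$$
\Omega=\frac{cqV(u-u')}{D'},\qquad \mathbf K\cdot\mathbf Q=\frac{Kq(u-u')}{D'},\qquad c^2Q^2-\Omega^2=2c^2q^2\frac{D}{D'}(1-w).
$$

The corrections to these relations and to Eq. (7) carry two more powers of $q$.

Appendix A shows that loops add only $O(q^2)$. Summing (i)–(iii), we reach our main result:

$$
\boxed{\;\mathcal A(\mathbf k,\mathbf q;\mathbf k',\mathbf q')=\frac{\hbar\sqrt{qq'}}{2mc\rho}\left[\mathcal M\!\left(\frac{\mathbf k+\mathbf k'}{2};\mathbf n,\mathbf n'\right)+O(q^2)\right]\;} \tag{8}
$$

with

$$
\begin{aligned}
\mathcal M={}&\rho^2\partial_\rho^2\epsilon_K-(\Lambda+w)\rho\,\partial_\rho\epsilon_K+(\kappa u+\kappa'u')\,\rho\,\partial_\rho\partial_K\epsilon_K+\hbar c\,w(\kappa+\kappa')\\
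&+\kappa\kappa'\Big[uu'\,\partial_K^2\epsilon_K+(w-uu')\frac{\partial_K\epsilon_K}{K}\Big]
-V(\hbar cK+V\rho\,\partial_\rho\epsilon_K)\frac{(1+\Lambda+2w)(u-u')^2}{2DD'(1-w)}.
\end{aligned} \tag{9}
$$

The function $\mathcal M$ is symmetric in $\mathbf n,\mathbf n'$. It stays bounded in the forward direction, because $(u-u')^2\le2(1-w)$.

Taken at the incoming wavevector $\mathbf k$, $\mathcal M$ gives the leading-order amplitude, the quantity calculated in Ref. [5]. What is new in Eq. (8) is that the same function, taken at the mean wavevector, gives the entire next order. In terms of incoming quantities, with $D$, $D'$ and $\mathcal M$ now evaluated at $\mathbf k$,

$$
\mathcal A=\frac{\hbar q}{2mc\rho}\left[1+\frac q2\Big(\mathbf n-\frac{D}{D'}\mathbf n'\Big)\cdot\nabla_{\mathbf k}\right]\left(\sqrt{\frac D{D'}}\,\mathcal M\right)+O(q^3). \tag{10}
$$

Two known limits check Eq. (9). At $K=k_0>0$ it becomes $\mathcal M=(\hbar^2k_0^2/m_*)f$, with

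$$
f=g(u)g(u')+A+\beta w(B+u+u'),\qquad g(u)=u^2+Bu-\alpha. \tag{11}
$$

Here $\alpha=\rho k_0'/k_0$, $\beta=m_*c/\hbar k_0$, $B=\rho\Delta'/\hbar ck_0$ and $A=m_*(\rho^2\Delta''-\Lambda\rho\Delta')/\hbar^2k_0^2$; primes on $k_0$, $\Delta$ and $\mu$ denote density derivatives. This is the amplitude of the erratum of Ref. [2] in factorised form.

At $K=k_0=0$ we find $\mathcal M=\rho^2\Delta''-\Lambda\rho\Delta'+w\rho\Delta'(1+\rho\Delta'/m_*c^2)$. This is the helium 3 amplitude of Refs. [6,7], since for an impurity of bare mass $M$ the energy $\epsilon$ in Eq. (1) includes a term $-M\mu/m$ [3].

The remainder in Eq. (8) cannot be removed without further input. Take an impurity coupled to a Bose condensate by a potential with Fourier transform $U_q=U_0(1-b^2q^2+\dots)$. In the mean-field limit, $\rho\to\infty$ at fixed $\rho U_q$ and $\mu$, loops vanish, $\Lambda=0$, and neither $\epsilon_k(\rho)$ nor $\mu(\rho)$ depends on the range $b$. In laboratory variables, the bracket of Eq. (8) is the sum of a term proportional to $U_qU_{q'}$ and a term proportional to $U_Q$. At $K=0$ they tend to $w(\rho U_0)^2/Mc^2$ and $-w\rho U_0$. The range thus contributes

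$$
-2b^2q^2\rho U_0\,w\left(\frac{\rho U_0}{Mc^2}-1+w\right)
$$

to the bracket, so the relative order $q^2$ is not universal.

***Damping rates –*** For a nondegenerate gas of $\gamma$-quasiparticles of spin $s$, the golden rule gives the phonon damping rate due to scattering as [2]

$$
\Gamma_q^{\rm scat}=\frac{2\pi}\hbar(2s+1)\!\int\!\frac{d^3K\,d^3q'}{(2\pi)^6}|\mathcal A|^2\,\delta(\epsilon_{\mathbf k}+\hbar\omega_q-\epsilon_{\mathbf k'}-\hbar\omega_{q'})\,\frac{\bar n_{q'}}{\bar n_q}\,e^{-\epsilon_{\mathbf k'}/k_BT}, \tag{12}
$$

where $\bar n_q$ is the Bose occupation number. We let $T\to0$ at fixed $x=\hbar cq/k_BT$. We restrict $K$ to a fixed subsonic neighbourhood of $k_0$, outside which the population is exponentially smaller.

As in Ref. [6], we symmetrise the thermal factor. By Eq. (3) it equals $e^{-(\epsilon_{\mathbf k}+\epsilon_{\mathbf k'})/2k_BT}$ times the ratio of $\sinh(\hbar\omega_q/2k_BT)$ to $\sinh(\hbar\omega_{q'}/2k_BT)$. Moreover $\frac12(\epsilon_{\mathbf k}+\epsilon_{\mathbf k'})=\epsilon_K+\frac18(\mathbf Q\cdot\nabla)^2\epsilon_K+O(q^4)$. The integral over $q'$ sets $q'=qD/D'$ and gives a Jacobian $1/\hbar cD'$. Every step has relative error $O(T^2)$, so

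$$
\Gamma_q^{\rm scat}=\frac{\rho_\gamma q^4}{4\pi m^2c^3\rho^2}\left\langle\!\!\left\langle \mathcal M^2\frac{D^3}{D'^4}\,\frac{\sinh(x/2)}{\sinh(xD/2D')}\,e^{-(\mathbf Q\cdot\nabla)^2\epsilon_K/8k_BT}\right\rangle\!\!\right\rangle[1+O(T^2)]. \tag{13}
$$

Here $\rho_\gamma$ is the exact Boltzmann density of quasiparticles. The double bracket averages over the directions $\mathbf n,\mathbf n'$ and over $\mathbf K$ with weight $e^{-\epsilon_K/k_BT}$. A single bracket will denote the average over directions alone.

To expand Eq. (13) for $k_0>0$, set $\theta=k_BT/m_*c^2$. Then $V^2$ averages to $\theta+O(T^2)$, and higher powers of $V$ to $O(T^2)$. With $y=D/D'-1$ and $R=\frac x2\coth\frac x2$, the ratio of hyperbolic sines is $1-Ry+(R^2-x^2/8)y^2+O(y^3)$. Symmetrising in $\mathbf n,\mathbf n'$ gives the linear term:

$$
\Big\langle\mathcal M^2\frac{D^3}{D'^4}\,y\Big\rangle=\Big\langle\mathcal M^2\frac{(D-D')(D^8-D'^8)}{2(DD')^5}\Big\rangle=4V^2\langle\mathcal M^2(u-u')^2\rangle+O(V^3).
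$$

The exponential in Eq. (13) contributes $-\theta x^2(u-u')^2/8$. The total coefficient of $\theta\langle\mathcal M^2(u-u')^2\rangle$ is therefore $R^2-4R-x^2/4\equiv-\Phi(x)$. It remains to average $W(K)=\langle\mathcal M^2D^3/D'^4\rangle$ over $K$ by Laplace's method. We obtain

$$
\Gamma_q^{\rm scat}=\frac{\rho_\gamma q^4\,W(k_0)}{4\pi m^2c^3\rho^2}\left\{1+\frac{k_BT}{m_*c^2}\big[C-\eta\,\Phi(x)\big]+O(T^2)\right\}, \tag{14}
$$

$$
\Phi(x)=2x\coth\frac x2-\frac{(x/2)^2}{\sinh^2(x/2)},\qquad \eta=\frac{\langle f^2(u-u')^2\rangle}{\langle f^2\rangle}, \tag{15}
$$

$$
C=\frac{m_*^2c^2}{\hbar^2W}\left[\frac12\partial_K^2W+\Big(\frac2{k_0}-\frac{m_*\partial_K^3\epsilon_K}{2\hbar^2}\Big)\partial_KW\right]_{K=k_0}. \tag{16}
$$

The first term of Eq. (14) is equivalent to the rate of Ref. [2]. The second is the complete correction of relative order $T$, and its dependence on $q$ is given by the same function $\Phi$ in every superfluid.

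For $k_0=0$ the same steps give Eq. (14) with $\eta=2\langle\mathcal M^2(1-w)\rangle/\langle\mathcal M^2\rangle$ and $C=3m_*^2c^2\,\partial_K^2W/(2\hbar^2W)$, both at $K=0$. The velocity dependence of the amplitude, left aside in Ref. [6], thus enters at the same order as the recoil.

The mean wavevector also corrects the damping by one-phonon absorption and emission, $\mathbf k+\mathbf q\leftrightarrow\mathbf k'$. There, energy conservation reads $Vu=1+O(q^2)$, and the population difference between $\mathbf k$ and $\mathbf k'$ is $2\sinh(x/2)\,e^{-\epsilon_K/k_BT}[1+O(T)]$. Let $k_*$ be the lowest-energy edge of the supersonic domain, where $V=V_*=\pm1$. The golden rule with vertex $\rho_qa/\rho$, integrated over $u$ and then over $K$ near $k_*$, gives

$$
\Gamma_q^{\text{a-e}}\underset{T\to0}\sim\frac{(2s+1)k_*^2\,k_BT}{4\pi\hbar^2mc^3\rho}\big(\rho\,\partial_\rho\epsilon_{k_*}+V_*\hbar ck_*\big)^2\;2\sinh\frac x2\;e^{-\epsilon_{k_*}/k_BT}, \tag{17}
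$$

to be summed over degenerate edges. This exceeds Eq. (16) of Ref. [2] by a factor $e^{x/2}$, so the two agree only for $x\ll1$. The reason is that absorption starts at $K=k_*$, where the incoming energy is $\epsilon_{k_*}-\hbar cq/2+O(q^2)$. For Fermi gases, this channel was treated at arbitrary $q$ within the RPA in Ref. [10].

Finally, consider one subsonic $\gamma$-quasiparticle in the phonon gas. Define the leading-order moments of the wavevector transfer, tensors of rank $j$ proportional to $T^{7+j}$:

$$
\mathsf m_j(\mathbf K)=\frac{2\pi}{\hbar}\!\int\!\frac{d^3q\,d^3q'}{(2\pi)^6}\,\mathbf Q^{\otimes j}\,\frac{\hbar^2qq'\mathcal M^2}{(2mc\rho)^2}\,\delta\big(\hbar c[qD-q'D']\big)\,\bar n_q(1+\bar n_{q'}). \tag{18}
$$

By Eqs. (3) and (8), the true transition rate out of $\mathbf k$ is the integrand of $\mathsf m_0$ at $\mathbf K=\mathbf k+\mathbf Q/2$, up to a relative error $O(T^2)$. Expanding in $\mathbf Q/2$ gives the collision rate and the mean force:

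$$
\Gamma_{\mathbf k}=\mathsf m_0+\tfrac12\nabla_{\mathbf k}\!\cdot\mathsf m_1+O(T^9),\qquad
\mathbf F_{\mathbf k}=\hbar\,\mathsf m_1+\tfrac\hbar2\nabla_{\mathbf k}\!\cdot\mathsf m_2+O(T^{10}). \tag{19}
$$

Reference [5] gives the force to its leading order, $T^8$ in general and $T^9$ at $k_0$. Equation (19) supplies the $T^9$ term at every subsonic wavevector, as the divergence of the known momentum diffusion tensor $\hbar^2\mathsf m_2/2$ with respect to $\hbar\mathbf k$.

***Application to helium –*** The coefficient $\eta$ needs no parameter beyond those of the leading order. Let $g_j=\langle u^jg\rangle$ and $h_j=\langle u^jg^2\rangle$. The azimuthal averages of $w$ and $w^2$ are $uu'$ and $u^2u'^2+\frac12(1-u^2)(1-u'^2)$, so Eq. (11) gives

$$
\begin{aligned}
\langle f^2\rangle={}&h_0^2+2Ag_0^2+A^2+2\beta g_1(Bg_1+2g_2)+\beta^2\big(\tfrac13B^2+\tfrac29\big),\\
\langle f^2(u-u')^2\rangle={}&2(h_0h_2-h_1^2)+4A(g_0g_2-g_1^2)+\tfrac23A^2+\beta^2\big(\tfrac29B^2+\tfrac8{225}\big)\\
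&+4\beta\big[B(g_1g_3-g_2^2)+g_1g_4-g_2g_3-\tfrac19AB\big].
\end{aligned} \tag{20}
$$

The data collected in Ref. [2] for a pressure of 20 bar correspond to $\alpha=0.39$, $\beta\simeq0.117$, $B\simeq-0.225$, $A\simeq-0.036$ and $m_*c^2/k_B\simeq6.4$ K. Then $\langle f^2\rangle\simeq0.0134$ and $\eta\simeq0.76$. We do not evaluate $C$, which involves higher derivatives of the roton spectrum than those listed there. At this order it drops out of ratios of rates at a common temperature.

For $x\gg1$, the relative correction in Eq. (14) is dominated by $-2\eta\hbar q/m_*c\simeq-q/q_1$, with $q_1\simeq0.16$ Å$^{-1}$. The $q^4$ law therefore requires $\hbar q\ll m_*c$, which is about nine times more restrictive than $\hbar q\ll mc$. At $q=0.3$ Å$^{-1}$, the value used in Fig. 1 of Ref. [2], the correction exceeds the leading term, and neither the leading-order rate nor Eq. (14) is quantitative.

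The shift of the absorption threshold also matters at this wavenumber. For a parabolic spectrum the threshold lies $(m_*c-\hbar q/2)^2/2m_*$ above $\Delta$, that is $0.45$ K instead of $3.2$ K.

***Application to fermions –*** In the BCS limit $\Delta\ll\epsilon_F$, all coefficients are explicit. There $\epsilon_K=(\xi_K^2+\Delta^2)^{1/2}$, with $\partial_K\xi_K=\hbar v_F$, $\rho\,\partial_\rho\xi_K=-mc^2$, $c^2=v_F^2/3$ and $m_*c^2=\Delta/3$. The dominant terms of Eq. (9) are those containing $\partial_\xi^2\epsilon=\Delta^2/\epsilon_K^3$, which multiplies $(\hbar v_F\kappa u-mc^2)(\hbar v_F\kappa'u'-mc^2)$. Since $\hbar\kappa=mv_F(u-V/3)/D$,

$$
\mathcal M=\frac{4\epsilon_F^2\Delta^2}{\epsilon_K^3}\,\frac{g\,g'}{DD'},\qquad g=u^2-\tfrac13,\quad g'=u'^2-\tfrac13. \tag{21}
$$

We have $\langle g^2\rangle=4/45$, $\langle u^2g^2\rangle/\langle g^2\rangle=11/21$ and $\Delta^2/\epsilon_K^2=1-V^2/3$. It follows that $W\propto(1-V^2/3)^3\langle g^2D^{-6}\rangle\propto1+10V^2+O(V^4)$. Thus $C=10$, $\eta=22/21$ and

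$$
\Gamma_q^{\rm scat}=\frac{16}{225\pi}\,\frac{\rho_\gamma cq^4}{\rho^2}\,\frac{\epsilon_F^2}{\Delta^2}\left\{1+\frac{k_BT}\Delta\Big[30-\frac{22}7\Phi(x)\Big]+O(T^2)\right\}. \tag{22}
$$

For $x\ll1$ the correction is $144k_BT/7\Delta$, about 20% already at $k_BT=\Delta/100$.

In this limit we can also go past the universal orders. Appendix B derives the amplitude from time-dependent BCS theory at arbitrary $\hbar v_Fq/\Delta$; see Eq. (B6). That expression confirms Eqs. (8) and (21) at all subsonic velocities. For $K=k_F$, with $z=(\hbar cq/\Delta)^2$, it gives the first nonuniversal term:

$$
\mathcal A=\frac{2\epsilon_F^2\,\hbar q}{mc\rho\Delta}\left\{gg'+z\Big[\frac{gg'}5+\frac2{45}(g+g')+\frac94g^2g'^2-\frac2{135}(3w^2-1)\Big]+O(z^2)\right\}. \tag{23}
$$

***Conclusion –*** The equation of state and the quasiparticle spectrum determine the $\phi$–$\gamma$ scattering amplitude at orders $q$ and $q^2$, but not at order $q^3$. They therefore fix the first temperature correction to sound damping by this process and to quasiparticle friction. The correction is governed by $k_BT/m_*c^2$ and $\hbar q/m_*c$, and it is large in helium and in BCS gases because $m_*$ is small. Our general expansion is not uniform near the sonic edge $|V|=1$. Outside the BCS limit, the regime $\hbar q\gtrsim m_*c$ remains open.

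## Appendix A: Phonon loops

We count powers of $q$ in the bracket of Eq. (8), separating the loop momenta into regions [11]. Momenta of microscopic size only renormalise the local couplings. They are already included in the exact $\epsilon_k(\rho)$ and $\mu(\rho)$ and in the gradient terms.

For loop momenta of order $q$, we use the fields $\delta\rho$ and $\mathbf v$. Their propagators are homogeneous of degree zero in frequency and wavevector, and their leading vertices contain no derivative. Each loop then gives $q^4$ and each $\gamma$ propagator $q^{-1}$.

Erasing the $\gamma$ line splits a diagram into connected phonon clusters. Let cluster $j$ have $l_j$ internal loops and $n_j\ge1$ legs ending on the $\gamma$ line. The diagram has $\sum_j(n_j-1+l_j)$ loops and at most $\sum_jn_j-1$ propagators of $\gamma$. Its degree in $q$ is thus at least $1+\sum_j(3n_j-4+4l_j)$.

Phonons collinear to within an angle of order $q$ need separate counting, because their energy denominators are of order $q^3$ instead of $q$. Follow such a bundle from its one-phonon end. Each splitting gains $q^{-2}$ from a denominator and loses $q^2$ in solid angle. Each recombination gains $q^{-2}$ and closes an internal loop. Collinear regions therefore replace $4l_j$ by $2l_j$ at worst, and the degree obeys

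$$
\nu\ge1+\sum_j(3n_j-4+2l_j). \tag{A1}
$$

A cluster with $n_j=1$ and no external phonon vanishes, since $\rho$ is the exact mean density. The only negative terms in Eq. (A1) equal $-1$. They come from loop-free clusters with $n_j=1$ that contain an external phonon, so there are at most two. Only two types of loop diagram can then have $\nu<2$.

In the first type, one external phonon carries a one-loop self-energy. Such insertions multiply the *whole* amplitude by the square root of the phonon residue, which is $1+O(q^2)$ by the same counting. They do not spoil the cancellation in Eq. (5).

In the second type, both external phonons attach directly to the $\gamma$ line, which also emits and reabsorbs one virtual phonon. Each of these diagrams has $\nu=1$. Its leading part is obtained by evaluating all vertices at $\mathbf K$ and linearising all energy denominators. This produces exactly the perturbation series of

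$$
H_0=\sum_{\mathbf q}\left[\hbar cqD\;\hat b_{\mathbf q}^\dagger\hat b_{\mathbf q}+\frac{\rho_q\,a(\mathbf K,\mathbf n)}{\rho\,\mathcal V^{1/2}}\big(\hat b_{\mathbf q}+\hat b_{\mathbf q}^\dagger\big)\right], \tag{A2}
$$

where $\hat b_{\mathbf q}$ annihilates a phonon in the volume $\mathcal V$. This is a Bloch-Nordsieck model [12]. Since $D>0$, shifting each $\hat b_{\mathbf q}$ by a constant makes it free. The shift scales as $q^{-1/2}$ and is square integrable at small $q$.

Hence $H_0$ scatters no phonon, at any order in $a$. The $\nu=1$ parts cancel in the sum of these diagrams, renormalisation of the external $\gamma$ legs included. All loop corrections are therefore $O(q^2)$.

## Appendix B: Microscopic amplitude in the BCS limit

We set $\hbar=1$ and use time-dependent BCS theory to leading order in $\Delta/\epsilon_F$, at fixed $v_Fq/\Delta$. Write the order parameter as $(\Delta+\zeta)e^{2i\varphi}$. Along a direction $\hat{\mathbf k}$ on the Fermi surface, the quasiparticle Hamiltonian is [13]

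$$
H=\hat\xi\,\tau_3+(\Delta+\zeta)\,\tau_1e^{-2i\varphi\tau_3},\qquad\hat\xi=-iv_F\hat{\mathbf k}\cdot\nabla_{\mathbf r},
$$

where the $\tau_i$ are Pauli matrices.

We use the analogy with the Dirac equation [14]. For $p=(E,\xi)$, let $p^2=E^2-\xi^2$, with the associated scalar product. The matrix $\check p=\tau_1(E-\xi\tau_3)$ squares to $p^2$ and anticommutes with $\tau_3$. The propagator is $S=(\check p-\Delta)^{-1}$ and the perturbation is

$$
\mathcal W=\zeta-2i(\Delta+\zeta)\varphi\,\tau_3-2(\Delta+\zeta)\varphi^2+\dots \tag{B1}
$$

The phonons carry $\ell=(\omega_q,v_F\hat{\mathbf k}\cdot\mathbf q)$ and $\ell'=(\omega_{q'},v_F\hat{\mathbf k}\cdot\mathbf q')$. We set $L=\ell-\ell'$ and $Y=\ell\cdot\ell'$.

*Scattering on the phase.* Let $\psi,\psi'$ be the normalised spinors of $p=(\epsilon_k,\xi_k)$ and $p'=p+L$, and let $\bar\psi'=\psi'^\dagger\tau_1$. Define $P=p+p'$ and $X=P\cdot\ell=P\cdot\ell'$. The coherence factor is $\mathcal N=\bar\psi'\psi=(P^2/4\epsilon_k\epsilon_{k'})^{1/2}$.

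The vectors $P$ and $L$ are orthogonal, with $P^2+L^2=4\Delta^2$, $\bar\psi'\check P\psi=2\Delta\mathcal N$ and $\bar\psi'\check L\psi=0$. Expanding $\ell$ and $\ell'$ on them gives

$$
\bar\psi'\check\ell\psi=\bar\psi'\check\ell'\psi=\frac{2\Delta\mathcal NX}{P^2},\qquad \frac{4\Delta^2X^2}{P^2}=X^2-Y^2+\ell^2\ell'^2. \tag{B2}
$$

The two intermediate states have denominators $(p+\ell)^2-\Delta^2=X+Y$ and $(p-\ell')^2-\Delta^2=Y-X$. Adding the $\varphi^2$ vertex, we find, per unit phase amplitude of each phonon,

$$
\frac{8\Delta^3\mathcal NX}{P^2}\Big(\frac1{X+Y}+\frac1{X-Y}\Big)-4\Delta\mathcal N=\frac{4\Delta\mathcal N\,\ell^2\ell'^2}{X^2-Y^2}. \tag{B3}
$$

*Response of the order parameter.* With $N_0=\rho/2mc^2$ the density of states per spin and $g_{\rm BCS}$ the coupling constant, the Lagrangian density of the order parameter is

$$
\mathcal L=N_0\sum_{n\ge1}\frac1n\Big\langle i\!\int\!\frac{dE\,d\xi}{2\pi}\,{\rm tr}\,(S\mathcal W)^n\Big\rangle_F-\frac{(\Delta+\zeta)^2}{|g_{\rm BCS}|},
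$$

where $\langle\cdot\rangle_F$ averages over $\hat{\mathbf k}$. It is even in $\varphi$, because conjugating $H$ by $\tau_1$ reverses both $\varphi$ and $\hat{\mathbf k}$. The two phonons therefore drive only $\zeta$.

Let $d_j=p_j^2-\Delta^2$ for the successive momenta in a loop. The integrals of $1/d_0$, $1/d_0d_1$ and $1/d_0d_1d_2$ are $I$, $-\Pi/2$ and $\Pi_3/2$. The gap equation reads $N_0I=1/|g_{\rm BCS}|$, and

$$
\Pi(\ell^2)=\int_0^1\!\frac{dy}{\Delta^2-y(1-y)\ell^2},\qquad
\Pi_3=\int_{y_j\ge0}\frac{d^3y\;\delta(1-y_0-y_1-y_2)}{(\Delta^2-y_0y_1\ell^2-y_1y_2\ell'^2-y_0y_2L^2)^2}.
$$

The traces are reduced with $2p_i\cdot p_j=d_i+d_j+2\Delta^2-(p_i-p_j)^2$. At quadratic order this gives the standard RPA [15],

$$
\mathcal L_2=N_0\Delta^2\langle\ell^2\Pi(\ell^2)\rangle_F\,\varphi^2-N_0\langle(\Delta^2-L^2/4)\Pi(L^2)\rangle_F\,\zeta^2. \tag{B4}
$$

The phonon branch solves $\langle\ell^2\Pi(\ell^2)\rangle_F=0$. Its phase amplitude $\varphi_q$ is given by $\varphi_q^{-2}=2N_0\Delta^2\partial_\omega\langle\ell^2\Pi(\ell^2)\rangle_F$.

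Before the average over $\hat{\mathbf k}$, and in units of $N_0$, the vertex joining $\zeta$ to the two phonons has four parts:

- The two triangles, each with trace ${\rm tr}[(\check p_2+\Delta)(\check p_1-\Delta)(\check p_0+\Delta)]=2\Delta(d_1-Y)$, give $-8\Delta^3[\Pi(L^2)+Y\Pi_3]$.
- The bubble joining $\zeta$ to $\varphi^2$ gives $-8\Delta I+(8\Delta^3-2\Delta L^2)\Pi(L^2)$.
- The two bubbles joining $\zeta\varphi$ to $\varphi$ give $16\Delta I+2\Delta[\ell^2\Pi(\ell^2)+\ell'^2\Pi(\ell'^2)]$.
- The $\zeta\varphi^2$ vertex gives $-8\Delta I$.

The divergent integral $I$ cancels, and the bracket in the third part averages to zero on the phonon branch. The vertex is thus

$$
-2\Delta N_0\big\langle4\Delta^2Y\Pi_3+L^2\Pi(L^2)\big\rangle_F. \tag{B5}
$$

Equations (B4) and (B5) determine the driven $\zeta$, which couples to the quasiparticle with the factor $\mathcal N$. Adding Eq. (B3), we obtain

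$$
\mathcal A=4\Delta\,\mathcal N\varphi_q\varphi_{q'}\left\{\frac{\ell^2\ell'^2}{X^2-Y^2}-\frac{\langle4\Delta^2Y\Pi_3+L^2\Pi(L^2)\rangle_F}{\langle(4\Delta^2-L^2)\Pi(L^2)\rangle_F}\right\}. \tag{B6}
$$

In the first term $\hat{\mathbf k}=\mathbf K/K$. The second describes the exchange of an amplitude (Higgs) fluctuation. The formula applies for $\omega_q,\omega_{q'}<2\Delta$, away from the one-phonon resonances $X^2=Y^2$.

*Long wavelengths.* Up to terms smaller by two powers of $q$, we have $\varphi_q^2=mc/2\rho q$, $\mathcal N=\Delta/\epsilon_K$, $\ell^2=-v_F^2q^2g$ and $X^2-Y^2=4\epsilon_K^2c^2qq'DD'$. The first term of Eq. (B6) then reproduces Eqs. (8) and (21), with no correction of relative order $q$.

For the second term, we use

$$
\Pi(\ell^2)=\frac1{\Delta^2}+\frac{\ell^2}{6\Delta^4}+\dots,\qquad \Pi_3=\frac1{2\Delta^4}+\frac{\ell^2+\ell'^2+L^2}{12\Delta^6}+\dots
$$

On the phonon branch the second fraction reduces to $\langle\ell^2\ell'^2\rangle_F/12\Delta^4$, which is of relative order $q^2$.

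At $K=k_F$ we have $q'=q$, $\mathcal N=1$ and, by Eq. (B2), $X^2-Y^2=4\Delta^2\omega_q^2-\ell^2\ell'^2$. To first order in $z$, Eq. (B4) gives $\omega_q=cq(1-z/15)$, $\ell^2=-v_F^2q^2(g+2z/45)$ and $\varphi_q^2=mc^2/2\rho\omega_q$. Together with $\langle gg'\rangle_F=\frac2{45}(3w^2-1)$, these yield Eq. (23).
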